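\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathsf{1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
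\newtheorem{Example}[Theorem]{Example}

\title{Perverse sheaves on spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guminov identified perverse sheaves on a smooth toric variety with modules over a matrix algebra defined by the fan. We extend this to all spherical varieties, singular or not, stratified by the orbits of a Borel subgroup, with coefficients in any field. The resulting algebra is finite over its center. It is built from the colored fan and from an algebra attached to the open orbit, which replaces the group algebra of the fundamental group of the torus. For every normal embedding of a reductive group and every horospherical variety, the construction is written entirely in terms of Soergel bimodules.
\end{abstract}

\section{Introduction}

Perverse sheaves on $\C^n$ with the normal crossings stratification were classified by Galligo, Granger and Maisonobe \cite{GGM}. Correcting earlier work of Dupont \cite{Dup}, Guminov \cite{Gum} glued these classifications on a smooth toric variety with fan $\Delta\subset N\otimes\Q$. He proved that perverse sheaves on it are the finite-dimensional modules over an algebra $A(\Delta)$ of matrices over $k[N]$ defined by divisibility conditions. For singular toric varieties, constructible sheaves are described in \cite{BL,vD,LS}, and perverse sheaves with unipotent monodromy are studied in characteristic zero in \cite{Br,BL}. For nonabelian groups there is Soergel's description of perverse sheaves on the flag variety \cite{Soe}, with its monodromic versions \cite{BY,Tay,EE}. Quivers are known for spaces of matrices and for irreducible spherical modules, stratified by the orbits of the whole group \cite{BG,LW}. Formality results for Borel orbits in wonderful compactifications are proved in \cite{SVW}.

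All of these varieties are spherical, and here we treat an arbitrary spherical variety $X$ with its stratification by Borel orbits. For a torus this is the usual orbit stratification. We attach to the open orbit an algebra $E$, a subalgebra $k[N]\subset E$, and one left ideal for each color. From these data and the colored fan we write down a triangular matrix algebra $\Gamma(X)$, whose entries are quotients of centralizers in $E$. Theorem \ref{main} states that $\Gamma(X)$ computes the constructible derived category. It also states that perverse sheaves are the finite-dimensional modules over an algebra $A(X)$, obtained from $\Gamma(X)$ by finitely many syzygy computations. No smoothness or quasi-projectivity is assumed, and the coefficient field is arbitrary.

For a smooth toroidal embedding of a quasi-affine homogeneous space, $A(X)$ is an algebra of matrices over $E$ defined by congruences (Theorem \ref{toroidal}). This applies to wonderful compactifications of groups and of symmetric spaces, and the case $E=k[N]$ is Guminov's theorem. In Theorem \ref{groups} we compute $E$ and its ideals for reductive groups and for basic affine spaces. This makes the answer purely algebraic for all normal group embeddings, including all normal reductive monoids, and for all horospherical varieties. Each of these two classes contains every toric variety.

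The results have two limitations. For other open orbits we define $E$ as the endomorphism algebra of one explicit complex of sheaves, but we do not compute it. Outside the smooth toroidal case we give a closed formula for $\Gamma(X)$, but only a finite procedure for $A(X)$.

Several ingredients are adapted from earlier work. Moving a sheaf to the open Borel orbit by intertwining functors is an idea of Beilinson and Bernstein \cite{BB}, and degenerations were used to study Jacquet functors in \cite{ENV}. Our construction of projective objects is a variant of those in \cite{BGS,CW}. The main new step is Proposition \ref{centralizer}, which shows that degenerating the open orbit amounts to taking a centralizer in $E$.

\subsection{Preliminaries and notation}

Varieties are complex and carry the analytic topology. Sheaves are sheaves of vector spaces over a field $k$, and all direct images are derived. Modules are left modules. Elements of endomorphism rings are multiplied from left to right, so that $\Hom(S,F)$ is a left $\End(S)$-module. Let $G$ be a connected reductive group, $B=TU$ a Borel subgroup and $W$ the Weyl group.

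\paragraph{Sheaves.}
If $B$ acts on $X$ with finitely many orbits, $\cD(X)$ denotes the derived category of complexes whose cohomology sheaves are locally constant on the $B$-orbits. No finiteness condition is imposed; all functors that we use have finite cohomological amplitude. Let $\cP(X)$ be the heart of the middle perverse $t$-structure \cite{BBD}. The objects whose stalks have finite-dimensional total cohomology form subcategories $D^b_c(X)\subset\cD(X)$ and $\Perv(X)\subset\cP(X)$. A $B$-orbit is a product of a torus and an affine space, so simple local systems on it have finite rank. Hence objects of finite length in $\cP(X)$ lie in $\Perv(X)$.

A complex in ${}^p\cD^{\geqslant0}$ with support of dimension at most $d$ has no cohomology sheaves in degrees below $-d$. For an affine morphism $f$ the functor $f_!$ is left $t$-exact, and it is $t$-exact if $f$ is also an open embedding. This needs no finiteness of stalks \cite[\S10.3]{KS}.

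We call a complex $F$ on a smooth connected variety of dimension $n$ \emph{level} if $F[n]$ is perverse. Level complexes form an abelian category, in which a local system has no nonzero subobject or quotient supported on a proper closed subset. This has the following consequence.

\begin{itemize}
\item[(L)] Let $h,h'$ be affine open embeddings of nonempty sets $\Omega\subset\Omega'$, and let $\cW,\cW'$ be local systems on them. Then $h_!\cW$ is level and is exact in $\cW$. A surjection $\cW\to\cW'|_\Omega$ induces an epimorphism $h_!\cW\to h'_!\cW'$ of level complexes.
\end{itemize}

\paragraph{Spherical varieties.}
A spherical variety is a normal $G$-variety $X$ with a dense $B$-orbit $X^\circ$. It has finitely many $B$-orbits. Let $f_\chi$ be the rational $B$-eigenfunctions, normalized at a base point of $X^\circ$, and let $N$ be the lattice dual to the lattice of their weights $\chi$. The $f_\chi$ define a homotopy equivalence $X^\circ\to N\otimes\C^\times$, so $\pi_1(X^\circ)=N$. A color is a $B$-stable prime divisor $C$ of the open $G$-orbit. The order of vanishing along $C$ is an element $v_C\in N$, which is also the class of a small loop around $C$. The $G$-invariant valuations form a polyhedral cone $\cV\subset N\otimes\Q$. We use the following facts \cite{Kn,Tim}; for the contraction in (S2) see \cite{BJ}.

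\begin{itemize}
\item[(S1)] The $G$-orbits $O_\sigma$ correspond to the cones $\sigma$ of a colored fan, and the relative interior of each cone meets $\cV$. We write $\tau\preceq\sigma$ if $O_\sigma\subset\overline{O_\tau}$; in this case $\tau$ is a face of $\sigma$. The weights of $O_\sigma$ are the $\chi$ orthogonal to $\sigma$. An equivariant map of open orbits is surjective on valuation cones. It extends to the embeddings if it maps each colored cone into a colored cone, and the image of an orbit is then determined by the relative interiors of the cones.
\item[(S2)] The chart $X_\sigma=\{x\mid O_\sigma\subset\overline{Bx}\}$ is open and affine, and it meets $O_\sigma$ in $O_\sigma^\circ$. The $f_\chi$ with $\chi\perp\sigma$ are invertible on it. There is an action of $\C^\times$ on $X_\sigma$ which commutes with $B$ and contracts $X_\sigma$ onto $O^\circ_\sigma$.
\item[(S3)] The variety $X$ is called toroidal if no cone carries a color. In this case $X_\sigma$ is the product of an affine space and the affine toric variety of $\sigma$. It is the complement of the closures of the colors in $GX_\sigma$.
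\end{itemize}

\paragraph{Convolution.}
We use the monodromic Hecke category $\sH=\cD(G/U)$, as in \cite{BY,Tay,EE}. Objects of $\cD(X)$ are canonically $U$-equivariant. For $K\in\sH$ and $F\in\cD(X)$ put
\[K\star F=a_!(K\,\widetilde\boxtimes\, F)[\dim T],\qquad a:G\times^UX\to X.\]
This makes $\sH$ a monoidal category acting on $\cD(X)$. The action commutes with direct sums and, by base change, with inverse images under $G$-equivariant maps.

Let $\sM_w$ be the extension by zero of the regular representation of $\pi_1(BwB/U)$, shifted to be perverse. Then $\one=\sM_e$ is the unit, and $\sM_w\star\sM_{w'}\cong\sM_{ww'}$ if the lengths add. Integration along $T$ gives
\begin{equation}\label{intertwiner}
\sM_w\star F\cong b_!\,(k[\ell(w)]\boxtimes F),\qquad b:U_w\times X\to X,\quad b(u,x)=u\dot wx,
\end{equation}
where $U_w=U\cap \dot wU^-\dot w^{-1}\cong\C^{\ell(w)}$.

For a simple reflection $s$ the object $\sM_s$ is invertible, and its inverse is the corresponding $*$-extension. Indeed, on the open cell the stalk of their convolution is the cohomology of a local system on $\C^\times$ with a $!$-condition at one end and a $*$-condition at the other, which vanishes. On the closed cell, integration over an affine line gives $\one$. Since $b$ is affine, $\sM_s\star(-)$ is left $t$-exact. Its left adjoint $\sM_s^{-1}\star(-)$ is therefore right $t$-exact.

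A \emph{wall kernel} for $s$ is an object $\sT\in\sH$ that fits into distinguished triangles
\begin{equation}\label{wall}
\sM_s\to\sT\to\one\to,\qquad \one\to\sT\to\sM_s^{-1}\to.
\end{equation}
One is written down in Section \ref{sec_groups}. By \eqref{wall}, convolution with $\sT$ is $t$-exact. Moreover $\sT$ has left and right duals, and these are again wall kernels for $s$. Choose a reduced word for every $w\in W$ and a wall kernel for each of its letters, and put
\[\Theta F=\bigoplus_{w=s_1\cdots s_l}\sT_{s_1}\star\cdots\star\sT_{s_l}\star F.\]
The right adjoint $\Theta^\vee$ of $\Theta$ has the same form, and so does the left adjoint. In particular, all three functors are $t$-exact.

\section{Perverse sheaves on a spherical variety}

Let $X$ be a spherical variety. Choose a quasi-affine spherical homogeneous space $Y$ and a dominant equivariant map $\pi:Y\to X$ with connected fibers. If the open orbit of $X$ is quasi-affine, we may take it as $Y$. In general we may replace $G$ by $G\times\C^\times$ and take the complement of the zero section in an ample linearized line bundle on the open orbit. From now on $N$, $\cV$ and the colors are those of $Y$. Put $R=k[N]$, with basis $t^v$, $v\in N$.

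We begin with the data that depend only on $Y$. Let $L$ be the extension by zero to $Y$ of the local system $R$ on $Y^\circ$, and put
\[E=\End(\Theta L).\]
The action of $R$ on $L$ gives a subalgebra $R\subset E$, which need not be central. For a color $C$, the local system $R/(1-t^{v_C})$ extends to the complement $Y_C$ of the other colors. Let $L_C$ be its extension by zero to $Y$. The natural map $L\to L_C$ defines a left ideal
\[I_C=\ker\big(E\to\Hom(\Theta L,\Theta L_C)\big).\]

Now let $\Delta$ be the colored fan of $X$, with each cone replaced by its preimage in $N\otimes\Q$. For $\sigma\in\Delta$, let $N_\sigma$ be the intersection of $N$ with the span of $\sigma$, and put $R_\sigma=k[N/N_\sigma]$. Let $\cF_\sigma$ be the set of colors of $\sigma$, that is, of those $C$ with $O_\sigma\subset\overline{\pi(C)}$. Let $d_\sigma=\dim O_\sigma$; this number is determined by the colored cone. We attach to $\sigma$ a subalgebra and a left ideal of $E$:
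\begin{align*}
E^\sigma&=\{a\in E\mid t^va=at^v\ \text{ for all } v\in\sigma\cap\cV\cap N\},\\
J_\sigma&=\sum_{v\in N_\sigma}E(1-t^v)+\sum_{C\in\cF_\sigma}I_C.
\end{align*}

\begin{Definition}
The algebra $\Gamma=\Gamma(X)$ consists of the matrices $(a_{\tau,\sigma})_{\tau,\sigma\in\Delta}$ with
\[a_{\tau,\sigma}\in E^\tau/(E^\tau\cap J_\sigma)\ \text{ if }\tau\preceq\sigma,\qquad a_{\tau,\sigma}=0\ \text{ otherwise}.\]
The product is induced by that of $E$. The diagonal idempotents are denoted by $e_\sigma$.
\end{Definition}

We will see that this product is well defined, and that $\Gamma$ is a finite module over a finitely generated central subalgebra.

\begin{Definition}\label{admissible}
A bounded complex $P_\sigma$ of finitely generated projective $\Gamma$-modules is \emph{adapted} to $\sigma$ if
\begin{enumerate}
\item its highest term is $\Gamma e_\sigma$, placed in degree $-d_\sigma$;
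\item for $i>d_\sigma$, its term of degree $-i$ is a sum of direct summands of modules $\Gamma e_\tau$ with $\tau\preceq\sigma$ and $d_\tau\geqslant i$;
\item $e_\tau H^{-i}(P_\sigma)=0$ whenever $d_\tau>i$.
\end{enumerate}
Given an adapted complex for each cone, $A(X)$ is the algebra of endomorphisms of the complex $\bigoplus_{\sigma\in\Delta}P_\sigma$ modulo homotopy.
\end{Definition}

Adapted complexes always exist. Start with $\Gamma e_\sigma$. If the complex is constructed down to degree $-i$, let $K$ be the module of cycles in that degree. Since $\Gamma$ is triangular, $\bigoplus_{d_\tau>i}e_\tau K$ is a submodule of $K$. Cover it by a finite sum of modules $\Gamma e_\tau$ with $\tau\preceq\sigma$ and $d_\tau>i$, and take this sum as the next term. The process stops in degree $-\dim X$.

\begin{Example}
Let $G=T=Y$. Then $\Theta$ is the identity, $E=R$, and there are no colors. The entry $a_{\tau,\sigma}$ ranges over $R_\sigma$, so $\Gamma$-modules are the familiar diagrams that describe constructible sheaves on a toric variety \cite{BL,vD}. For $X=\C$, with cones $0$ and $\sigma$, we have $R=k[t^{\pm1}]$. We may take $P_0=\Gamma e_0[1]$ and $P_\sigma=(\Gamma e_0\to\Gamma e_\sigma)$, which gives
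\[\Gamma=\begin{pmatrix}R&k\\0&k\end{pmatrix},\qquad A(X)=\begin{pmatrix}R&(1-t)R\\R&R\end{pmatrix}.\]
\end{Example}

We can now state our main theorem.

\begin{Theorem}\label{main}
Let $X$ be any spherical variety, stratified by its $B$-orbits, and let $k$ be any field.
\begin{enumerate}
\item There is an equivalence $\cD(X)\cong D(\Gamma(X)\text{-}\mathrm{Mod})$. It identifies $D^b_c(X)$ with the complexes whose total cohomology is finite-dimensional.
\item For every choice of adapted complexes there is an equivalence
\[\Perv(X)\cong A(X)\text{-}\mathrm{mod^{fd}}.\]
\end{enumerate}
Both $\Gamma(X)$ and $A(X)$ are finite modules over finitely generated central subalgebras.
\end{Theorem}

The proof constructs a generator of $\cD(X)$ with one summand for each $G$-orbit and computes its endomorphisms on degenerations of $Y$.

\subsection{Generators}

\begin{Proposition}\label{orbit}
Let $O$ be a spherical homogeneous space and $x\in O^\circ$. The functor $F\mapsto(\Theta^\vee F)_x[-\dim O]$ on $\cD(O)$ is $t$-exact for the perverse $t$-structure, and it kills no nonzero object. Its value on $F$ has finite-dimensional total cohomology if and only if $F\in D^b_c(O)$.
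\end{Proposition}

\begin{proof}
The functor is $t$-exact because $\Theta^\vee$ is and $O^\circ$ is an open stratum. So it suffices to prove the other claims for a perverse $F\ne0$.

Let $\mathcal O$ be a $B$-orbit of maximal dimension in the support of $F$. If it is not open, some minimal parabolic subgroup raises its dimension by one. Repeating this, we find $w\in W$ such that $Bw\mathcal O$ is dense in $O$ and $\ell(w)=\dim O-\dim\mathcal O$. One summand of $\Theta^\vee$ is a product of wall kernels along a reduced word for $w$. By \eqref{wall}, it is an iterated extension of the products of the $\sM_s$ along all subwords. Each $\sM_s$ raises the dimension of a support by at most one, so only the full word contributes to the stalk at $x$. The map $b$ of \eqref{intertwiner} has finite general fibers on $U_w\times\operatorname{supp}F$ and is dominant on $U_w\times\mathcal O$. Hence $(\sM_w\star F)_x$ is a finite sum of shifted stalks of $F$, at least one of which is nonzero.

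By \eqref{intertwiner} and \eqref{wall}, $\Theta^\vee$ preserves $D^b_c(O)$. Conversely, if an exact faithful functor takes $F$ to a finite-dimensional space, then $F$ has finite length, and so $F\in\Perv(O)$.
\end{proof}

The universal cover of $Y^\circ$ is contractible, so $\RHom(\Theta L,F)=(\Theta^\vee F)_y$ for the base point $y\in Y^\circ$. Under this identification $R\subset E$ acts by monodromy. By Proposition \ref{orbit}, $\Theta L$ is a compact projective generator of the category of level complexes on $Y$. That category is therefore equivalent to $E\text{-}\mathrm{Mod}$.

\begin{Proposition}\label{finite}
There is a finitely generated subalgebra $Z\subset R$ which is central in $E$ and over which $E$ is a finite module.
\end{Proposition}

\begin{proof}
By \eqref{intertwiner} and \eqref{wall}, $\Theta^\vee\Theta L$ is a constructible complex of $R$-modules. So its stalk $E$ is a finite right $R$-module.

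The algebra $R_T=k[\pi_1(T)]$ acts by monodromy on every object of $\cD(Y)$, and this action commutes with all morphisms. On $L$ it acts through a finite homomorphism $R_T\to R$. Let $Z$ be the image of $R_T^W$. Then $Z$ is finitely generated and $R$ is finite over it.

Objects $K\in\sH$ have a left and a right monodromy. On $K\star F$ the left one induces the monodromy of $K\star F$, and the right one induces the same action as the monodromy of $F$. The two monodromies agree on $\one$ and differ by $s$ on $\sM_s$. Since $\sM_s$ is torsion-free, this gives $\Hom(\one,\sM_s)=0$. By \eqref{wall}, the two actions of $R_T^W$ then agree on every wall kernel. Thus $Z$ acts on $\Theta L$ by monodromy, and so it is central in $E$.
\end{proof}

Since $\pi$ has connected fibers, the weight lattice of $X$ is saturated in that of $Y$. By (S1) and (S2), the functions $f_\chi$ with $\chi\perp\sigma$ define a map $X_\sigma\to(N/N_\sigma)\otimes\C^\times$ which is a homotopy equivalence on $O_\sigma^\circ$. Pull back the local system $R_\sigma$ along this map, and let $L_\sigma$ be its extension by zero to $X$. Put
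\[S_\sigma=\Theta L_\sigma,\qquad S=\bigoplus_{\sigma\in\Delta}S_\sigma.\]

The contracting action in (S2) preserves each of the finitely many $B$-orbits. So for $F\in\cD(X)$, the direct image of $F|_{X_\sigma}$ under the retraction is $F|_{O^\circ_\sigma}$. For a point $x_\sigma\in O_\sigma^\circ$, evaluation on a generator of the stalk of $L_\sigma$ therefore gives
\begin{equation}\label{stalk}
\RHom(L_\sigma,F)\cong F_{x_\sigma},\qquad \RHom(S_\sigma,F)\cong\big(\Theta^\vee(F|_{O_\sigma})\big)_{x_\sigma}.
\end{equation}

\begin{Proposition}\label{ideal}
The sheaf $\pi^*L_\sigma$ is level, and the natural map $L\to\pi^*L_\sigma$ identifies $\Hom(\Theta L,\pi^*S_\sigma)$ with $E/J_\sigma$.
\end{Proposition}

\begin{proof}
The embedding of $\Omega=\pi^{-1}(X_\sigma)$ in $Y$ is affine. Its complement is therefore a divisor, namely the union of the colors not in $\cF_\sigma$. By (L), the map $L\to\pi^*L_\sigma$ is an epimorphism of level complexes. It factors through $L_C$ for each $C\in\cF_\sigma$.

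Let $F$ be the quotient of $L$ by the sum of the subobjects $(1-t^v)L$ for $v\in N_\sigma$ and $\ker(L\to L_C)$ for $C\in\cF_\sigma$. Since $\Hom(\Theta L,\Theta(-))$ is exact, it is enough to prove that the kernel $F'$ of $F\to\pi^*L_\sigma$ is zero.

All these objects are extended by zero from $\Omega$, so we may work on $\Omega$, where $\pi^*L_\sigma$ is a local system. The object $F'$ vanishes on $Y^\circ$ and on each $Y_C$ with $C\in\cF_\sigma$. Its support thus has codimension at least two, and its cohomology sheaves lie in degrees $\geqslant2$. It follows that $\Hom(\pi^*L_\sigma,F'[1])=0$, so $F'$ is a direct summand of $F$. Then $F'$ is a quotient of $L$ that vanishes on $Y^\circ$, and such a quotient is zero by adjunction.
\end{proof}

\subsection{Degenerations and centralizers}

Fix $\tau\in\Delta$ and generators $v_1,\ldots,v_m$ of the monoid $\tau\cap\cV\cap N$. Consider $Y\times(\C^\times)^m$ as a spherical variety for $G\times(\C^\times)^m$, and let $z_1,\dots,z_m$ be the coordinates on the second factor. Let $\widehat Y$ be its toroidal embedding given by the regular cone spanned by the vectors $(v_i,\varepsilon_i)\in N\oplus\mathbb Z^m$, where $\varepsilon_i$ is the standard basis. It is smooth, its boundary is the divisor $\partial=\{z_1\cdots z_m=0\}$, and it has one closed orbit $\widehat O$. Put
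\[g_\chi=f_\chi\prod_i z_i^{-\langle v_i,\chi\rangle}.\]
By (S3), the chart $\widehat Y_0$ of $\widehat O$ is the product of an affine space and $(N\otimes\C^\times)\times\C^m$, with coordinates $(g,z)$ on the latter factor.

Let $h:\widehat Y_0\to\widehat Y$ be the embedding and put $\widehat L=h_!g^*R$. This is the sheaf attached to the orbit $\widehat O$ by the construction of the previous subsection, so \eqref{stalk} applies to it. Let $\iota:Y\to\widehat Y$ be the fiber over $z=(1,\ldots,1)$. Then $\iota^*\widehat L=L$.

\begin{Proposition}\label{centralizer}
For every level $F\in\cD(\widehat Y)$ the map
\[\iota^*:\Hom(\Theta\widehat L,\Theta F)\to\Hom(\Theta L,\Theta\iota^*F)\]
is injective. For $F=\widehat L$ its image is $E^\tau$.
\end{Proposition}

\begin{proof}
Put $F_1=\Theta^\vee\Theta F$, which is a level complex, and fix $\hat y\in\widehat O^\circ$. By \eqref{stalk}, the map in question is the generization map from the stalk of $\cH^0F_1$ at $\hat y$ to its general stalk. Let $i$ and $j$ be the embeddings of $\partial$ and of its complement. There is an exact sequence
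\[\cH^0(i^!F_1)_{\hat y}\to\cH^0(F_1)_{\hat y}\to\cH^0(j_*j^*F_1)_{\hat y}\to\cH^1(i^!F_1)_{\hat y}.\]
Its third term is the subspace of the general stalk fixed by the loops around the $m$ components of $\partial$. Since $i^!$ is left $t$-exact and $\partial$ is a divisor, the first term vanishes. This proves injectivity. By the same estimate, the last term vanishes if $F_1$ has no nonzero level subobject supported on $\partial$.

Now let $F=\widehat L$. On $Y\times(\C^\times)^m$ this sheaf is the tensor product over $R$ of $L$ and the local system on $(\C^\times)^m$ with stalk $R$ and monodromies $t^{-v_i}$. The general stalk of $F_1$ is therefore $E$, and the loop $(v_i,\varepsilon_i)$ acts on it by $a\mapsto t^{v_i}at^{-v_i}$. So the third term of the sequence is $E^\tau$.

It remains to exclude subobjects of $F_1$ supported on $\partial$. The left adjoint of $\Theta^\vee\Theta$ preserves level complexes supported on $\partial$. Hence it suffices to exclude such subobjects of $\widehat L$. Let $K$ be the fraction field of $R$. By (L), $\widehat L$ is a subobject of $h_!g^*K$. We claim that
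\begin{equation}\label{clean}
h_!g^*K\cong h_*g^*K.
\end{equation}
This will finish the proof by adjunction, because the local system $g^*K$ has no nonzero subobject supported on $\partial\cap\widehat Y_0$.

Since $Y$ is quasi-affine, the ideal of $Y\setminus Y^\circ$ in $\C[Y]$ is nonzero. It is $B$-stable, so it contains some $f_\chi$. The corresponding function $g_\chi$ has positive order along every color and order zero along the components of $\partial$. It is therefore regular on $\widehat Y$, and its zero set is $\widehat Y\setminus\widehat Y_0$. Choose a log resolution of this zero set which is an isomorphism over $\widehat Y_0$. The monodromy of $g^*K$ around a component of the resulting normal crossings divisor is some $t^v$. Here $\langle v,\chi\rangle$ is the order of $g_\chi$ along that component, so it is positive. Thus $1-t^v$ is invertible in $K$, and the $!$- and $*$-extensions agree on the resolution. Taking the proper direct image gives \eqref{clean}.
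\end{proof}

\begin{Corollary}\label{flat}
The right $R$-modules $E^\tau$ and $E$ are flat. For every $R$-module $V$, the map $E^\tau\otimes_RV\to E\otimes_RV$ is injective.
\end{Corollary}

\begin{proof}
The functor $V\mapsto\Hom(\Theta\widehat L,\Theta h_!g^*V)$ commutes with direct sums by \eqref{stalk}. It is exact by (L) and Proposition \ref{orbit}, both applied on $\widehat O$. So it is isomorphic to $E^\tau\otimes_R(-)$. The same argument on $Y$ gives $E\otimes_R(-)$. Now apply Proposition \ref{centralizer} to $F=h_!g^*V$.
\end{proof}

\begin{Proposition}\label{tilting}
We have $\Hom(S,S[i])=0$ for $i\ne0$, and $\End(S)\cong\Gamma(X)$.
\end{Proposition}

\begin{proof}
The restriction of $L_\sigma$ to $O_\tau$ is zero unless $\tau\preceq\sigma$, and it is level by (L). By \eqref{stalk} and Proposition \ref{orbit}, $\RHom(S_\tau,S_\sigma)$ is concentrated in degree zero and vanishes unless $\tau\preceq\sigma$.

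By Proposition \ref{ideal}, the functor $\pi^*$ gives a ring homomorphism
\[\End(S)\to\End_E\Big(\bigoplus_\sigma E/J_\sigma\Big).\]
A map $E/J_\tau\to E/J_\sigma$ is determined by the image of $1$. We must therefore show, for $\tau\preceq\sigma$, that the resulting map $\Hom(S_\tau,S_\sigma)\to E/J_\sigma$ is injective and has the same image as $E^\tau$.

Take the variety $\widehat Y$ constructed for $\tau$. The vector $\sum v_i$ lies in the relative interior of $\tau$. By (S1), there is an equivariant map $p:\widehat Y\to X$ with $p\iota=\pi$ and $p(\widehat O)=O_\tau$. It sends $\widehat Y_0$ into $X_\tau\subset X_\sigma$. Since $g_\chi=f_\chi$ for $\chi\perp\sigma$, the surjection $R\to R_\sigma$ defines a morphism $q_\sigma:\widehat L\to p^*L_\sigma$.

For every $F\in\cD(X)$, pulling back and composing with $q_\tau$ gives an isomorphism $\Hom(S_\tau,F)\cong\Hom(\Theta\widehat L,p^*F)$. Indeed, by \eqref{stalk} both sides are $\cH^0(\Theta^\vee F)_{p(\hat y)}$. So the map that we are studying is the right arrow in the commutative square
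\[\begin{CD}
\End(\Theta\widehat L)@>{q_\sigma}>>\Hom(\Theta\widehat L,\Theta p^*L_\sigma)\\
@V{\iota^*}VV @VV{\iota^*}V\\
E@>>>E/J_\sigma.
\end{CD}\]
The embedding of $p^{-1}(X_\sigma)$ in $\widehat Y$ is affine, so $p^*L_\sigma$ is level. By Proposition \ref{centralizer}, the right arrow is injective and the left arrow has image $E^\tau$. By (L), the restriction of $q_\sigma$ to $\widehat O$ is an epimorphism of level complexes. Hence the top arrow is surjective, by \eqref{stalk} and Proposition \ref{orbit}. This proves the claim, and it also shows that the product in $\Gamma(X)$ is well defined.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The algebra $Z$ of Proposition \ref{finite} is Noetherian and acts centrally on $\Gamma$. Each entry of $\Gamma$ is a subquotient of the finite $Z$-module $E$. So $\Gamma$, and hence $A(X)$, is finite over $Z$.

By \eqref{stalk} and Proposition \ref{orbit}, the functor $\RHom(S,-)$ commutes with direct sums and kills no nonzero object. Thus $S$ is a compact generator of $\cD(X)$. A compact generator without nonzero self-extensions identifies the category with the derived category of its endomorphism ring \cite{Ke}. By Proposition \ref{tilting}, this ring is $\Gamma$. The description of $D^b_c(X)$ follows from Proposition \ref{orbit}, applied to each $G$-orbit. This proves the first part.

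Transport the perverse $t$-structure along this equivalence. By \eqref{stalk} and Proposition \ref{orbit}, a complex $M$ lies in ${}^p\cD^{\leqslant0}$ if and only if each $e_\tau M$ has cohomology only in degrees $\leqslant-d_\tau$. Put $P=\bigoplus P_\sigma$. Condition 3 of Definition \ref{admissible} says that $P\in{}^p\cD^{\leqslant0}$, so $\RHom(P,-)$ is left $t$-exact. For $M\in{}^p\cD^{\leqslant0}$ and $i\leqslant d_\tau$, the complex
\[\RHom(\Gamma e_\tau[i],M)=e_\tau M[-i]\]
has cohomology only in degrees $\leqslant0$. So conditions 1 and 2 imply that $\RHom(P,-)$ is right $t$-exact as well.

By induction on the order $\preceq$, conditions 1 and 2 also show that $P$ and $\Gamma$ generate the same thick subcategory. Therefore $\RHom(P,-)$ commutes with direct sums and kills no nonzero object, and its value is finite-dimensional exactly on $D^b_c(X)$. It follows that $\cP(X)$ is closed under direct sums and that $Q={}^pH^0(P)$ is a compact projective generator of it. By $t$-exactness,
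\[\End(Q)=\Hom(P,{}^pH^0(P))=H^0\RHom(P,P)=A(X).\]
Hence $\Hom(Q,-)$ is an equivalence $\cP(X)\cong A(X)\text{-}\mathrm{Mod}$, and it identifies $\Perv(X)$ with the finite-dimensional modules.
\end{proof}

\section{Smooth toroidal varieties}

In this section $X$ is smooth and toroidal, and its open orbit is quasi-affine and is taken as $Y$. Then $\Delta$ is an ordinary regular fan contained in $\cV$. For a cone $\sigma$, let $\sigma(1)$ be the set of primitive generators of its rays. The algebra $E^\sigma$ is the centralizer of the $t^v$ with $v\in\sigma(1)$, and $J_\sigma$ is the left ideal generated by the corresponding elements $1-t^v$.

\begin{Theorem}\label{toroidal}
For such $X$, one can take for $A(X)$ the algebra of matrices $(a_{\sigma,\tau})_{\sigma,\tau\in\Delta}$ over $E$ such that
\[a_{\sigma,\tau}\in E\cdot\!\!\prod_{v\in\tau(1)\setminus\sigma(1)}\!\!(1-t^v)
\qquad\text{and}\qquad
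a_{\sigma,\tau}\in E^\rho+J_\rho\quad\text{for all }\rho\preceq\sigma\cap\tau.\]
\end{Theorem}

\begin{proof}
We have $d_\rho=\dim X-\dim\rho$. By Corollary \ref{flat}, $e_\tau\Gamma e_\rho=E^\tau\otimes_RR_\rho$ for $\tau\preceq\rho$. Order the rays of $\Delta$. Let $P_\sigma$ have one summand $\Gamma e_\rho$ in degree $-d_\rho$ for each face $\rho$ of $\sigma$. When $\rho$ is a facet of $\rho'$, let the component $\Gamma e_\rho\to\Gamma e_{\rho'}$ of the differential be the class of $\pm1$, with the Koszul sign.

For $\tau\preceq\sigma$, the complex $e_\tau P_\sigma$ is obtained by applying $E^\tau\otimes_R(-)$ to
\[R_\tau\to\bigoplus_{\substack{\tau\preceq\rho\preceq\sigma\\ \dim\rho=\dim\tau+1}}R_\rho\to\cdots\to R_\sigma.\]
Since $\sigma(1)$ is part of a basis of $N$, this is a tensor product over $k$ of a Laurent polynomial ring and several copies of the surjection $k[t^{\pm1}]\to k$. It has cohomology only in its first term, which has degree $-d_\tau$. As $E^\tau$ is flat, $P_\sigma$ is adapted.

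A nonzero map $\Gamma e_\rho\to\Gamma e_{\rho'}$ requires $\rho\preceq\rho'$. So there are no nonzero homotopies between these complexes. A degree-preserving map $P_\sigma\to P_\tau$ is a family of elements $a_\rho\in(E^\rho+J_\rho)/J_\rho$, indexed by the faces $\rho$ of $\sigma\cap\tau$. It is a chain map if and only if the following holds whenever $\rho$ is a facet of a face $\rho'$ of $\tau$: the image of $a_\rho$ in $E/J_{\rho'}$ equals $a_{\rho'}$ if $\rho'\preceq\sigma$, and is zero otherwise.

Thus every $a_\rho$ is the image of $a_0\in E$. The conditions on $a_0$ are that $a_0\in E^\rho+J_\rho$ for $\rho\preceq\sigma\cap\tau$, and that $a_0\in E(1-t^v)$ for each $v\in\tau(1)\setminus\sigma(1)$. These elements $1-t^v$ are pairwise coprime in $R$, and $E$ is flat. So the intersection of the ideals $E(1-t^v)$ is generated by their product.
\end{proof}

\begin{Example}
For a smooth toric variety $E=R$ is commutative, and the second condition is vacuous. Conjugation by the diagonal matrix with entries $\prod_{v\in\sigma(1)}(1-t^v)$ turns the first condition into divisibility of $a_{\sigma,\tau}$ by $\prod_{v\in\sigma(1)\setminus\tau(1)}(1-t^v)$. This is the algebra $A(\Delta)$ of \cite{Gum}.
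\end{Example}

\section{Group embeddings and horospherical varieties}\label{sec_groups}

We now compute the data $(E,R,I_C)$ for $Y=G/U$, and for $Y=G$ with the action of $G\times G$. In both cases the left action of $T$ on the open Borel orbit identifies $R$ with $k[\pi_1(T)]$. The colors are the closures $C_s$ of the cells of the elements $sw_0$, where $w_0$ is the longest element of $W$.

For a simple reflection $s$ with root $\alpha$, put $q=t^{\alpha^\vee}$ and
\[\sB_s=\{(a,b)\in R\times R\mid a\equiv b \bmod 1-q\}.\]
This is an $R$-bimodule: $r\in R$ acts by $(r,r)$ on the right and by $(r,s(r))$ on the left. The first projection is a bimodule map $\sB_s\to R$. Using one reduced word for each $w\in W$, put
\[\sB=\bigoplus_{w=s_1\cdots s_l}\sB_{s_1}\otimes_R\cdots\otimes_R\sB_{s_l}.\]

\begin{Theorem}\label{groups}
For a suitable choice of wall kernels the following holds.
\begin{enumerate}
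\item If $Y=G/U$, then $E=\End_{R\otimes R}(\sB)$, with $R$ acting on the right. The ideal $I_{C_s}$ consists of the endomorphisms that factor through $\sB\otimes_R\sB_s\to\sB$.
\item If $Y=G$, then $E=\End_{R\otimes R}(\sB\otimes_R\sB)$, with $R$ acting in the middle. The ideal $I_{C_s}$ consists of the endomorphisms that factor through $\sB\otimes_R\sB_s\otimes_R\sB\to\sB\otimes_R\sB$.
\end{enumerate}
\end{Theorem}

We first construct the kernels. Let $G_s=B\cup BsB$. The closed cell of $G_s/U$ has a neighborhood $\C\times T$, where $\C$ is the root subgroup $y_s(\C)$ of $-\alpha$. In the open cell, the loop around $0\in\C$ is homotopic to $\alpha^\vee$. So objects of $\cP(G_s/U)$ are given by their nearby and vanishing cycles. These are $R$-modules $\Psi,\Phi$ under the right monodromy, with maps $u:\Psi\to\Phi$ and $v:\Phi\to\Psi$ such that $1-v\circ u=q$. The left monodromy of a cocharacter $\gamma$ acts on $\Phi$ by $t^\gamma(1-u\circ v)^{-\langle\alpha,\gamma\rangle}$. Define $\sT_s$ by
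\[\Psi=R,\qquad\Phi=\sB_s,\qquad u(c)=(0,(1-q)c),\qquad v(a,b)=b.\]
The map $u$ is injective with cokernel $R$, and $v$ is surjective with kernel isomorphic to $R$. This gives the triangles \eqref{wall}. The composite $\one\to\sT_s\to\one$ is $1-q$, and the two monodromies give $\Phi$ the bimodule structure defined above.

The next proposition is a form of Soergel's Struktursatz \cite{Soe}; see \cite{BY,Tay,EE} for monodromic versions. We include a proof that applies to every $G$ and every $k$.

\begin{Proposition}\label{soergel}
There is a fully faithful monoidal functor $\V$ from the category of finite sums of products of wall kernels to $R$-bimodules. It takes $\sT_s\to\one$ to $\sB_s\to R$.
\end{Proposition}

\begin{proof}
Let $U^-_{\geqslant0}$ be the monoid generated by the elements $y_s(a)$ with $a\geqslant0$. Lusztig \cite{Lu} showed that it is closed in $U^-$, and that every reduced word for $w$ gives a homeomorphism
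\[\R_{>0}^{\ell(w)}\to U^-_{\geqslant0}\cap BwB,\qquad (a_i)\mapsto y_{s_1}(a_1)\cdots y_{s_l}(a_l).\]
The function $\sum a_i$ is a proper homomorphism $U^-_{\geqslant0}\to\R_{\geqslant0}$, so the multiplication of this monoid is proper. For $F\in\sH$ put
\[\V(F)=\mathrm R\Gamma_c(U^-_{\geqslant0},F)[-\dim T],\]
with its two monodromy actions. Then $\V(\sM_w)$ is the bimodule $R_w$, which is $R$ with one action twisted by $w$. On $\cP(G_s/U)$ the functor $\V$ is the compactly supported cohomology of a closed ray, which is $\Phi$. This gives the last assertion.

The map $(x,t,x')\mapsto[xt,t^{-1}x']$ embeds $U^-_{\geqslant0}\times T\times U^-_{\geqslant0}$ as a closed subset $\Sigma$ of the preimage of $U^-_{\geqslant0}$ in $G\times^UG/U$. Restriction to $\Sigma$ gives natural maps
\[c_{F,F'}:\V(F\star F')\to\V(F)\otimes^{\mathbf L}_R\V(F').\]
They are associative, since both composites for three factors are restriction to the same closed subset.

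Let $F$ be supported on $G_s/U$, and suppose first that $F'=\sM_w$ with $sw>w$. The map $G_s\times^BBwB\to G$ is injective. Every point of $U^-_{\geqslant0}$ in its image has the form $y_s(a)x'$ with $a\geqslant0$ and $x'\in U^-_{\geqslant0}\cap BwB$. So over $U^-_{\geqslant0}$ the sheaf $F\,\widetilde\boxtimes\,F'$ vanishes outside $\Sigma$, and $c_{F,F'}$ is an isomorphism.

Suppose next that $F'$ is also supported on $G_s/U$. The relevant part of the convolution space is then a $T$-bundle over $\mathbb P^1\times\R_{\geqslant0}$, and $\Sigma$ lies over the pairs $(x,a)$ with $0\leqslant x\leqslant a$. The complement of this set of pairs is homeomorphic to $\R^2\times\R_{\geqslant0}$, and the sheaf is locally constant over it. Its compactly supported cohomology there vanishes, so $c_{F,F'}$ is again an isomorphism.

By associativity, these two cases show that $c_{F,\sM_{sw}}$ is an isomorphism as well. Every product of wall kernels is an iterated extension of objects $\sM_w$. To see this for $\sT\star\sM_w$, use the first triangle of \eqref{wall} if $sw>w$ and the second one otherwise. It follows that $\V$ is monoidal on such products.

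Our source category is closed under duals, and a monoidal functor preserves duals. So full faithfulness reduces to the bijectivity of
\[\Hom(F,\one)\to\Hom_{R\otimes R}(\V(F),R).\]
Restriction to the closed cell gives an exact sequence $0\to F'\to F\to\one^{\oplus n}\to0$, where $F'$ is an iterated extension of objects $\sM_w$ with $w\neq e$. For such $w$ both $\Hom(\sM_w,\one)$ and $\Hom_{R\otimes R}(R_w,R)$ vanish. Hence the displayed map is the identity of $R^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}]
Let $\sT$ be the sum of the products of the $\sT_s$ along the chosen words, so that $\V(\sT)=\sB$. Up to a shift, we identify $\cD(Y)$ with $\sH$ and $L$ with $\sM_{w_0}$.

We first show that the kernel of $L\to L_{C_s}$ is the image of $\sT_s\star L\to L$. Consider the map $\sT_s\star\sM_s\to\sM_s$. By \eqref{wall}, its source is an extension of $\one$ by $\sM_s$. On this subobject the map is multiplication by $1-q$, up to a unit. The map is surjective on vanishing cycles, because $\sB_s\otimes_RR_s\to R_s$ is surjective. Its cokernel therefore has $\Psi=R/(1-q)$ and $\Phi=0$, so it is the shifted local system $R/(1-q)$ on $G_s/U$. On $\cP(G_s/U)$, right convolution with $\sM_{sw_0}$ is a shifted pullback along an affine bundle $Y_{C_s}\to G_s/U$, followed by extension by zero. It is exact and takes this cokernel to $L_{C_s}$, which proves the claim. Since $\Theta$ is exact and $\Theta L$ is projective, $I_{C_s}$ consists of the endomorphisms that factor through $\Theta(\sT_s\star L)\to\Theta L$.

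For $Y=G/U$ take $\Theta=\sT\star(-)$. Right convolution with $\sM_{w_0}$ is an equivalence. It identifies the action of $R$ on $\Theta L$ with the right monodromy of $\sT$. The first part now follows from Proposition \ref{soergel}.

For $Y=G$, the second factor of $G\times G$ acts by right convolution with the kernels pulled back along $g\mapsto g^{-1}$. This pullback preserves wall kernels. Conjugation by $\sM_{w_0}$ takes $\sM_s$ to $\sM_{w_0sw_0}$, so it also takes wall kernels to wall kernels. We may therefore choose
\[\Theta F=\sT\star F\star\sM_{w_0}^{-1}\star\sT\star\sM_{w_0}.\]
Then $\Theta L=\sT\star\sT\star\sM_{w_0}$, with $R$ acting between the two copies of $\sT$. Likewise $\Theta(\sT_s\star L)=\sT\star\sT_s\star\sT\star\sM_{w_0}$. Proposition \ref{soergel} gives the second part.
\end{proof}

\begin{Example}
Let $G=SL_2$ and $X=\C^2$, which is a non-toroidal embedding of $G/U$. Here $\sB=R\oplus\sB_s$, so $E$ is the sum of the projective modules $E'=\Hom(\sB,R)$ and $E''=\Hom(\sB,\sB_s)$. The cone $\sigma$ of the origin carries the unique color, and $E/J_\sigma=k$. We obtain
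\[\Gamma=\begin{pmatrix}E&k\\0&k\end{pmatrix},\qquad P_0=E[2],\qquad P_\sigma=(E''\to E'\to\Gamma e_\sigma),\]
where the first arrow is induced by $\sB_s\to R$.
\end{Example}

\begin{Example}
Let $X$ be the wonderful compactification of an adjoint group $G$. Its fan consists of the faces of a Weyl chamber, and its rays are generated, up to a common sign, by the fundamental coweights. Perverse sheaves constructible along the $B\times B$-orbits are the finite-dimensional modules over the matrix algebra of Theorem \ref{toroidal}, with $E=\End_{R\otimes R}(\sB\otimes_R\sB)$. The rows and columns are indexed by sets of simple roots.
\end{Example}

Combining Theorems \ref{main} and \ref{groups} removes all sheaf theory from the answer for two classes of varieties.

\begin{Corollary}
Let $X$ be a normal $G\times G$-equivariant embedding of $G$, or a horospherical variety. Over any field $k$, the category $\Perv(X)$ is equivalent to $A(X)\text{-}\mathrm{mod^{fd}}$, where $A(X)$ is constructed from the root datum and the colored fan by Theorem \ref{groups} and Definition \ref{admissible}.
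\end{Corollary}

\begin{proof}
For a group embedding take $Y=G$. If $X$ is horospherical, its open orbit is $G/H$ with $U\subset H$. The normalizer of $H$ is parabolic, and the torus $T'=N_G(H)/H$ acts on $X$, commuting with $G$. Replacing $G$ by $G\times T'$ does not change the Borel orbits. The generic stabilizer becomes isomorphic to $N_G(H)$, so it is connected, and it still contains $U$. We may therefore take $Y=(G\times T')/U$.
\end{proof}

\end{document}
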